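\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gT}{\mathfrak{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\uph}{\!\upharpoonright\!}
\newcommand{\ess}{\sigma_{\rm ess}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
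\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Boundary triplets, tensor sums and the\\
inverse spectral problem for self-adjoint extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $A$ be a symmetric operator with infinite deficiency indices, and let $J\subset\dR$
be an open subset of the resolvent set of a self-adjoint extension $A_0$. We show that
if the Weyl function of $\{A,A_0\}$ is monotone with respect to $J$, then the part in
$J$ of a self-adjoint extension of $A$ can be prescribed arbitrarily up to unitary
equivalence. This proves a conjecture of Albeverio, Brasche, Malamud and Neidhardt. For
operators with a discrete Friedrichs extension we also prescribe the extension on the
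whole real line. In particular, a self-adjoint operator is unitarily equivalent to a
realization of the Laplacian on every bounded open subset of $\dR^d$, $d\ge2$, if and
only if its spectrum contains $[0,\infty)$. The proofs use operator-spectral integrals
for the defect elements of the tensor sum $A\otimes I-I\otimes T$.
\end{abstract}

\tableofcontents

\section{Introduction}

A symmetric operator $A$ fixes the dynamics of a system away from a boundary, and a
self-adjoint extension $\wt A$ adds a boundary condition. The inverse spectral problem
of extension theory asks how much of the spectrum this choice controls. Given an open
set $J\subset\dR$ and a self-adjoint operator $T$, one looks for an extension with
\begin{equation}\label{problem}
\wt A_J\cong T_J .
\end{equation}
Here the index denotes the part in the spectral subspace of $J$, and $\cong$ is unitary
equivalence.

Suppose first that $J$ is a single gap of $A$. For finite deficiency indices $n$, Krein
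\cite{Kr47} solved \eqref{problem} for all $T_J$ of dimension at most $n$. For infinite
indices, point spectrum was treated in \cite{BNW93}, and continuous and mixed spectra in
\cite{BN95,BN96,ABN98}. Finally Brasche \cite{Br04} showed that every $T$ is possible.
A recent account is given in \cite{Mi23}.

With several gaps the problem can be unsolvable, because a boundary condition that puts
spectrum into one gap may force spectrum into another. Albeverio, Brasche, Malamud and
Neidhardt \cite{ABMN05} therefore assumed that $J$ lies in the resolvent set of an
extension $A_0=A_0^*$ and that the Weyl function $M(\cdot)$ of the pair $\{A,A_0\}$ is
\emph{monotone with respect to} $J$. This means that for any two components of $J$,
suitably labelled $J'$ and $J''$,
\begin{equation}\label{mono}
M(x)\le M(y),\qquad x\in J',\quad y\in J''.
\end{equation}
They solved \eqref{problem} when, in addition, $A$ is an orthogonal sum of infinitely
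many equivalent operators and $M(\cdot)$ is of scalar type, $M(\cdot)=m(\cdot)I$. In
that case the boundary operator can be taken to be a function of $T$. They conjectured
that monotonicity alone is sufficient.

Our first aim is to prove this conjecture. Theorem~\ref{th:gaps} shows that under
\eqref{mono} the problem is solvable whenever
\[
\dim\ran E_T(J)\le n_\pm(A)\le\infty .
\]
The set $J$ may be unbounded and may have infinitely many components. The theorem also
contains a converse: \eqref{mono} is necessary if the same conclusion is to hold for all
closed operators between $A$ and $A_0$. For Schr\"odinger operators outside a ball we
deduce that \eqref{problem} is solvable for every $J$ with compact closure in
$\rho(A_0)$, whether or not $M(\cdot)$ is monotone.

Our second aim is the case $J=\dR$, in which no part of the extension is left free.
Suppose that $n_\pm(A)=\infty$ and that some self-adjoint extension has compact
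resolvent. Behrndt and Khrabustovskyi \cite{BK22} showed that the essential spectrum of
an extension can then be prescribed as a set. We prescribe the operator itself. Let $A$
be semibounded and without eigenvalues, and let its Friedrichs extension have compact
resolvent and lowest eigenvalue $\lambda_1$. By Corollary~\ref{cor:half}, every $T$ with
\[
\sigma(T)\supset[\mu,\infty)\quad\text{for some }\mu<\lambda_1
\]
is unitarily equivalent to an extension of $A$. For the Laplacian much thinner spectra
are allowed. An operator $T$ with purely essential spectrum is unitarily equivalent to a
realization of $-\Delta$ on some bounded open subset of $\dR^d$, $d\ge2$, if and only if
\[
\{k\ge0:\ k^2\in\sigma(T)\}\quad\text{has bounded gaps in }[0,\infty),
\]
see Theorem~\ref{th:lap} and Corollary~\ref{cor:lap}.

The method comes from the work of Boitsev, Brasche, Malamud, Neidhardt and Popov
\cite{BBMNP} on point contacts to reservoirs. They describe the defect subspaces of
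$A\otimes I+I\otimes T$ by integrating the $\gamma$-field of $A$ against the spectral
measure of $T$. An unbounded $T$ is cut into bounded pieces, and each piece is
normalized separately. We let the operator to be realized, with its sign reversed, play
the part of the reservoir. Read as operators, the defect elements are then solutions of
\begin{equation}\label{sylv}
A^*X=XT,\qquad X=\int\gamma(\lambda)\,Y\,E_T(d\lambda),
\end{equation}
and an isometric solution embeds $T$ into an extension of $A$. In contrast to
\cite{BBMNP}, the normalization $X^*X=I$ is a nonlinear equation for $Y$. We solve it
for pieces of $T$ with short spectrum and prove that the complement of an embedded piece
inherits \eqref{mono}. For $J=\dR$ we need a unitary solution. We obtain it by the
argument with continuity points of a weak topology that is familiar from convex
integration, see e.g. \cite{DLS09}.

Section 2 collects the facts on boundary triplets that we use, and Section 3 deals with
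equation \eqref{sylv}. The conjecture is proved in Section 4. Section 5 treats $J=\dR$
for positive operators, and Section 6 contains the applications to differential
operators.

\medskip
{\bf Notation.}
Hilbert spaces are complex and separable, and inner products are linear in the first
argument. $\cB(\gT,\gH)$ is the space of bounded operators, and $vr^*$ is the operator
$(\cdot,r)v$. For a projection $\pi$ we put $\pi^\perp=I-\pi$. Throughout, $A$ is a
densely defined closed symmetric operator in $\gH$ with $n_+(A)=n_-(A)$, and
$\gN_z=\ker(A^*-z)$. All extensions act in $\gH$. The operator $T$ is self-adjoint in
$\gT$ and has spectral measure $E_T$.

\section{Preliminaries}

\subsection{Boundary triplets and Weyl functions}

The following facts can be found in \cite{DM91} and \cite[Chapter 14]{Sch12}. A boundary
triplet $\{\cH,\Gamma_0,\Gamma_1\}$ for $A^*$ is a Hilbert space $\cH$ with a linear
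surjection $(\Gamma_0,\Gamma_1):\dom A^*\to\cH\oplus\cH$ such that
\begin{equation}\label{green}
(A^*f,g)-(f,A^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g).
\end{equation}
The maps $\Gamma_j$ are bounded in the graph norm, their common kernel is $\dom A$, and
$\dim\cH=n_\pm(A)$. The closed operators between $A$ and $A^*$ are the restrictions
$A_\Theta$ of $A^*$ given by $(\Gamma_0f,\Gamma_1f)\in\Theta$, where $\Theta$ is a closed
linear relation, and $(A_\Theta)^*=A_{\Theta^*}$. Every self-adjoint extension has the
form $A_0=A^*\uph\ker\Gamma_0$ for some triplet.

For $z\in\rho(A_0)$ the operator $\gamma(z)=(\Gamma_0\uph\gN_z)^{-1}$ is an isomorphism of
$\cH$ onto $\gN_z$, and $M(z)=\Gamma_1\gamma(z)$ is the Weyl function. One has
\begin{gather}
\gamma(z)=\gamma(\zeta)+(z-\zeta)(A_0-z)^{-1}\gamma(\zeta),\qquad
\Gamma_1(A_0-z)^{-1}=\gamma(\bar z)^*,\label{gam}\\
M(z)-M(\zeta)^*=(z-\bar\zeta)\gamma(\zeta)^*\gamma(z).\label{weyl}
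\end{gather}
In particular $M'(x)$ is positive definite for real $x\in\rho(A_0)$. Let $B=B^*$ be
bounded and $z\in\rho(A_0)$. Then $z\in\rho(A_B)$ if and only if $B-M(z)$ is boundedly
invertible, and $z$ is an eigenvalue of $A_B$ if and only if $\ker(B-M(z))\ne\{0\}$.
Replacing $\Gamma_1$ by $\Gamma_1-B\Gamma_0$ gives a triplet with the same $A_0$ and
$\gamma(\cdot)$ and with Weyl function $M(\cdot)-B$.

\subsection{Intermediate extensions}\label{sec:inter}

Let $\cH=\cH_1\oplus\cH_2$, with projections $P_1,P_2$, and put $M_{ij}=P_iM\uph\cH_j$.
The operator
\[
A[\cH_1]:=A_0\uph\ker P_1\Gamma_1
\]
is closed and symmetric, and its adjoint is $A^*\uph\ker P_2\Gamma_0$. A boundary triplet
for this adjoint is $\{\cH_1,\Gamma_0,P_1\Gamma_1\}$, with Weyl function $M_{11}(\cdot)$.
Every closed operator between $A$ and $A_0$ has this form. These statements follow from
the parametrization by relations, cf. \cite{DHMS00}.

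\subsection{Monotone Weyl functions}

\begin{lemma}\label{lem:mono}
Let $J\subset\rho(A_0)\cap\dR$ be open. Then $M(\cdot)$ is monotone with respect to $J$ if
and only if $(M(\cdot)h,h)$ is injective on $J$ for every $h\ne0$.
\end{lemma}

\begin{proof}
The function $(M(\cdot)h,h)$ is strictly increasing on each component and maps it onto an
open interval. Under \eqref{mono} these intervals are disjoint. Conversely, injectivity
means that $((M(x)-M(y))h,h)$ has no zero on the connected set
$J'\times J''\times(\cH\setminus\{0\})$, so its sign is constant there.
\end{proof}

\section{Operator-spectral integrals and intertwiners}

\begin{definition}
An operator $X\in\cB(\gT,\gH)$ is an \emph{intertwiner} for $T$ if $XT\subset A^*X$, that is,
\begin{equation}\label{weak}
(Xr,Af)=(XTr,f),\qquad r\in\dom T,\quad f\in\dom A.
\end{equation}
It has \emph{bounded support} if $X=XE_T([-L,L])$ for some $L$.
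\end{definition}

By \eqref{weak} the intertwiners form a linear space which is closed in the weak
operator topology. If $X$ is a unitary intertwiner, then $XTX^*$ is a self-adjoint
restriction of $A^*$ and hence an extension of $A$.

Identify Hilbert--Schmidt operators with elements of $\gH\otimes\overline{\gT}$. Then
\eqref{weak} says that $X$ lies in the kernel of
$(A\otimes I-I\otimes\overline T)^*$, and the integral in \eqref{sylv} is the
$\gamma$-field of this tensor sum computed in \cite{BBMNP}. Such integrals also occur in
the theory of Sylvester equations \cite{AMM03}. We need them for operators that are
merely bounded, and we evaluate them as power series on short spectral intervals.

\begin{lemma}\label{lem:solve}
Let $L>0$, and suppose that $A^*-x$ has a bounded right inverse $Z_x$ for every
$x\in[-L,L]$. Then there are points $x_1,\dots,x_l\in[-L,L]$ with the following property.
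For every $T$ with $\|T\|\le L$ and every $R\in\cB(\gT,\gH)$ there is an operator
$\cS(R):\gT\to\dom A^*$ such that
\[
A^*\cS(R)-\cS(R)T=R,\qquad \|\cS(R)\|\le2\sum_{j=1}^l\|Z_{x_j}R\|.
\]
If the $Z_x$ are compact, so is $\cS(R)$.
\end{lemma}

\begin{proof}
By compactness, $[-L,L]$ is a disjoint union of finitely many Borel sets $\delta_j$ such
that $|x-x_j|\,\|Z_{x_j}\|\le\frac12$ on $\delta_j$, for suitable $x_j$. Put
\[
\cS_j=\sum_{n\ge0}Z_{x_j}^{\,n+1}R\,(T-x_j)^nE_T(\delta_j).
\]
The series converges in norm, and $\|\cS_j\|\le2\|Z_{x_j}R\|$. Since $A^*$ is closed,
$(A^*-x_j)\cS_j=RE_T(\delta_j)+\cS_j(T-x_j)$. Take $\cS(R)=\sum_j\cS_j$.
\end{proof}

The next proposition replaces the normalization of \cite{BBMNP}.

\begin{proposition}\label{prop:iso}
Let $(x_0-10\eps,x_0+10\eps)\subset\rho(A_0)$ and $\|T-x_0\|\le\eps$. Let $\cH_1\subset\cH$
be a closed subspace with $\dim\cH_1=\dim\gT$. Then there is an isometric intertwiner $X$
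for $T$ such that $\Gamma_0X$ is an isomorphism of $\gT$ onto $\cH_1$.
\end{proposition}

\begin{proof}
Choose an isometry $U$ of $\gT$ onto $\gamma(x_0)\cH_1$. For $V\in\cB(\gT)$ put
\[
X(V)=UV+\Lambda(V),\qquad \Lambda(V)=\sum_{n\ge1}(A_0-x_0)^{-n}UV(T-x_0)^n .
\]
This is the integral in \eqref{sylv} with $Y=\gamma(x_0)^{-1}UV$. Termwise application of
$A^*-x_0$ gives $A^*X(V)=X(V)T$. Moreover $\Gamma_0X(V)=Y$, because $\Lambda(V)$ maps into
$\dom A_0$, and $\|\Lambda(V)\|\le\frac19\|V\|$.

For self-adjoint $V$ we thus have $X(V)^*X(V)=V^2+N(V,V)$, where $N$ is a real bilinear
map of norm at most $\frac29+\frac1{81}<\frac13$. With $V=I+W$, the equation
$X(V)^*X(V)=I$ becomes
\[
W=-\tfrac12\bigl(W^2+N(I+W,I+W)\bigr).
\]
On the set of $W=W^*$ with $\|W\|\le\frac12$, the right-hand side is self-adjoint and has
norm at most $\frac12(\frac14+\frac94\|N\|)\le\frac12$. Its Lipschitz constant is at most
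$\frac12(1+3\|N\|)<1$. Hence there is a fixed point $W$. Since $I+W$ is invertible,
$X=X(I+W)$ has the required properties.
\end{proof}

\section{Prescribed spectrum in several gaps}

In this section $J\subset\rho(A_0)\cap\dR$ is an arbitrary open set.

\subsection{The case of a short spectrum}

\begin{proposition}\label{prop:step}
Let $M(\cdot)$ be monotone with respect to $J$, let $(x_0-10\eps,x_0+10\eps)\subset J$,
and let $\|T-x_0\|\le\eps$. Let $\cH=\cH_1\oplus\cH_2$ with $\dim\cH_1=\dim\gT>0$. Then
there are a decomposition $\gH=\gL\oplus\gK$ and operators
\[
A\subset\wt T\oplus G\subset\wt T\oplus G_0=:\wt A
\]
with the following properties.
\begin{enumerate}
\item[\rm(i)] $\wt T\cong T$ and $G_0=G_0^*$. The operator $G$ is densely defined, closed
and symmetric in $\gK$, and $n_\pm(G)=\dim\cH_2$.
\item[\rm(ii)] $(\wt A-z)^{-1}f=(A_0-z)^{-1}f$ if $z\notin\dR$ and
$f\perp\gamma(\bar z)\cH_1$.
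\item[\rm(iii)] $J\subset\rho(G_0)$.
\item[\rm(iv)] The pair $\{G,G_0\}$ has a Weyl function which is monotone with respect
to $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $X$ from Proposition~\ref{prop:iso}, and put $Y=\Gamma_0X$, $\gL=\ran X$ and
$\wt T=XTX^*\uph\gL$. The left-hand side of \eqref{green} vanishes for $f,g\in\gL$.
Therefore the bounded operator $\Gamma_1XY^{-1}:\cH_1\to\cH$ is symmetric, and it extends
to a bounded self-adjoint operator $B$ on $\cH$. We replace $\Gamma_1$ by
$\Gamma_1-B\Gamma_0$. This preserves monotonicity and gives
\[
\Gamma_1X=0 .
\]
Define
\[
A'=A^*\uph(\ker\Gamma_1\cap\ker P_2\Gamma_0),\qquad
\wt A=A^*\uph(\ker P_1\Gamma_1\cap\ker P_2\Gamma_0).
\]
Then $A\subset A'\subset\wt A=\wt A^*$ and $(A')^*=A^*\uph\ker P_1\Gamma_1$. Since
$\ran Y=\cH_1$,
\begin{equation}\label{domains}
\dom A'=\dom A+\gL,\qquad \dom\wt A=\dom A[\cH_1]+\gL .
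\end{equation}
The closed subspace $\gL$ lies in the domains of the symmetric operators $A'$ and $\wt A$
and is invariant under them, so it reduces both. Thus $A'=\wt T\oplus G$ and
$\wt A=\wt T\oplus G_0$.

The maps $P_2\Gamma_0$ and $P_2\Gamma_1$ form a boundary triplet for $(A')^*$ with
boundary space $\cH_2$, and they vanish on $\gL$. Their restrictions therefore form a
boundary triplet for $G^*$, in which $G_0$ is determined by $P_2\Gamma_0f=0$. This proves
(i). Let $M^G(\cdot)$ be the Weyl function of this triplet.

(ii) By \eqref{gam}, the vector $(A_0-z)^{-1}f$ lies in the domain of $A[\cH_1]$, and
$A[\cH_1]\subset\wt A$.

(iii) We first treat a neighbourhood of $x_0$ by the argument used for one gap in
\cite{ABN98}. Let $g\in\dom G_0$. By \eqref{domains} there is $u\in\gL$ with
$g+u\in\dom A[\cH_1]$. Hence
\[
\|(G_0-x_0)g\|^2=\|(A_0-x_0)(g+u)\|^2-\|(\wt T-x_0)u\|^2\ge100\eps^2\|g\|^2 .
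\]
In particular $[a,b]\subset\rho(G_0)$, where $a=x_0-2\eps$ and $b=x_0+2\eps$.

For $x\in J$ we have
\[
\gamma(x)Y=X+(A_0-x)^{-1}X(x-T),
\]
because the right-hand side is annihilated by $A^*-x$ and is mapped to $Y$ by $\Gamma_0$.
Applying $\Gamma_1$ gives $M(x)Y=\gamma(x)^*X(x-T)$. The two identities yield
\[
Y^*M(x)Y=(x-T)+(x-T)X^*(A_0-x)^{-1}X(x-T).
\]
Now $\eps\le b-T\le3\eps$ and $\|(A_0-b)^{-1}\|\le(8\eps)^{-1}$. Hence
$Y^*M(b)Y\ge\frac58\eps$, and in the same way $Y^*M(a)Y\le-\frac58\eps$. So $M_{11}(b)$
is uniformly positive and $M_{11}(a)$ is uniformly negative.

By monotonicity, $J\setminus(a,b)$ is the disjoint union of
\[
J_-=\{x\in J:M(x)\le M(a)\}\quad\text{and}\quad J_+=\{x\in J:M(x)\ge M(b)\}.
\]
For $x\in J_\pm$ the operator $\pm M_{11}(x)$ is uniformly positive and hence invertible.
In the triplet of Subsection~\ref{sec:inter}, $\wt A$ is the extension of $A[\cH_1]$ with
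boundary operator $0$. Therefore $J_\pm\subset\rho(\wt A)\subset\rho(G_0)$.

(iv) For $x\in J_\pm$ we have $x\in\rho(\wt T)$, and so
\[
\ker(G^*-x)=\ker((A')^*-x)=\{\gamma(x)h:\ P_1M(x)h=0\}.
\]
Thus $M^G=M_{22}-M_{21}M_{11}^{-1}M_{12}$ on $J_\pm$. Completing the square, we get for
$k\in\cH_2$
\[
(M^G(x)k,k)=
\begin{cases}
\min_{h\in\cH_1}(M(x)(h+k),h+k),&x\in J_+,\\
\max_{h\in\cH_1}(M(x)(h+k),h+k),&x\in J_-.
\end{cases}
\]
Hence the implication
\begin{equation}\label{order}
M(x)\le M(y)\quad\Longrightarrow\quad M^G(x)\le M^G(y)
\end{equation}
holds if $x,y\in J_+$ or $x,y\in J_-$. It also holds on $[a,b]$, because $M^G(\cdot)$ is
increasing there by (iii). Combining these cases we find
\[
M^G(x)\le M^G(a)\le M^G(t)\le M^G(b)\le M^G(y)
\]
for $x\in J_-$, $t\in(a,b)$ and $y\in J_+$. For such points $M(t)-M(x)$ and $M(y)-M(t)$
are positive definite. So \eqref{order} holds for all $x,y\in J$, and \eqref{mono} passes
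from $M(\cdot)$ to $M^G(\cdot)$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{th:gaps}
Let $A_0$ be a self-adjoint extension of $A$, let $M(\cdot)$ be a Weyl function of
$\{A,A_0\}$, and let $J\subset\rho(A_0)\cap\dR$ be open. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $M(\cdot)$ is monotone with respect to $J$.
\item[\rm(ii)] For every closed $A_1$ with $A\subset A_1\subset A_0$ and every self-adjoint
$T$ with $\dim\ran E_T(J)\le n_\pm(A_1)$, there is a self-adjoint extension $\wt A$ of
$A_1$ such that $\wt A_J\cong T_J$.
\end{enumerate}
In particular, if {\rm(i)} holds and $n_\pm(A)=\infty$, then \eqref{problem} is solvable
for every $T$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Compressions of $M(\cdot)$ are monotone. By
Subsection~\ref{sec:inter} we may therefore assume $A_1=A$. Cover $J$ by countably many
intervals $[x_k-\eps_k,x_k+\eps_k]$ with $(x_k-10\eps_k,x_k+10\eps_k)\subset J$. Passing
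to disjoint Borel subsets and discarding trivial spectral subspaces, we obtain
\[
T_J=\bigoplus_kT_k,\qquad \|T_k-x_k\|\le\eps_k .
\]
Apply Proposition~\ref{prop:step} to $\{A,A_0\}$ and $T_1$, then to the resulting pair
$\{G,G_0\}$ and $T_2$, and so on. If $n_\pm(A)<\infty$, the bound on the dimension allows
all steps. If $n_\pm(A)=\infty$, we choose $\dim\cH_2=\infty$ each time. After $k$ steps
we have a self-adjoint extension
\[
\wt A_k=\wt T_1\oplus\dots\oplus\wt T_k\oplus G_{0,k},\qquad J\subset\rho(G_{0,k}),
\]
where $\wt T_j\cong T_j$ acts in a subspace $\gL_j$. If there are finitely many $T_k$, we
are done.

Otherwise $n_\pm(A)=\infty$. Let $(f_j)$ be dense in $\gH$. In step $k$ we require in
addition that $\gamma(\pm i)\cH_1\perp f_1,\dots,f_k$, where $\gamma(\cdot)$ belongs to
the current pair. This only confines $\cH_1$ to a subspace of finite codimension. By
Proposition~\ref{prop:step}(ii), each sequence $(\wt A_k\pm i)^{-1}f_j$ is eventually
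constant. Hence the Cayley transforms of the $\wt A_k$ and their adjoints converge
strongly. The limit $U$ is unitary and extends the Cayley transform of $A$. Since
$\ran(I-U)\supset\dom A$ is dense, $U$ is the Cayley transform of a self-adjoint
extension $\wt A$, and $\wt A_k\to\wt A$ in the strong resolvent sense.

Each $\gL_j$ reduces $\wt A$, and the part of $\wt A$ in $\gL_j$ is $\wt T_j$. If $f$ is
orthogonal to all $\gL_j$ and $\varphi\in C_c(J)$, then
$\varphi(\wt A)f=\lim_k\varphi(\wt A_k)f=0$. So $E_{\wt A}(J)f=0$, and
$\wt A_J=\bigoplus_j\wt T_j\cong T_J$.

(ii)$\Rightarrow$(i). Suppose that $(M(x)h,h)=(M(y)h,h)$ with $h\ne0$ and $x\ne y$ in $J$.
Then every self-adjoint extension of $A[\dC h]$ with the eigenvalue $x$ also has the
eigenvalue $y$. Hence the operator $T=x$ in $\gT=\dC$ is not realized. Now apply
Lemma~\ref{lem:mono}.
\end{proof}

It is enough that some infinite-dimensional compression of $M(\cdot)$ is monotone. This
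is automatic in the following situation.

\begin{corollary}\label{cor:comp}
Let $n_\pm(A)=\infty$, and let $(A_0-z)^{-1}\uph\gN_z$ be compact for some $z\in\rho(A_0)$.
If $J$ is open and has compact closure in $\rho(A_0)\cap\dR$, then \eqref{problem} is
solvable for every $T$.
\end{corollary}

\begin{proof}
By \eqref{gam} the operators $\gamma(x)-\gamma(z)$, $x\in\overline J$, are compact and
form a norm-compact set. So there is a closed subspace $\cH_1$ of finite codimension on
which $\|(\gamma(x)-\gamma(z))h\|\le\frac13\|\gamma(z)h\|$ for all $x\in J$. For
$0\ne h\in\cH_1$ this gives $(\gamma(x)h,\gamma(y)h)\ne0$ for all $x,y\in J$. By
\eqref{weyl} and Lemma~\ref{lem:mono}, $M_{11}(\cdot)$ is monotone. Apply
Theorem~\ref{th:gaps} to $A[\cH_1]$.
\end{proof}

\section{Positive operators with discrete Friedrichs extension}

In this section we assume:
\begin{enumerate}
\item[(H)] $A$ has a positive lower bound, infinite deficiency indices and no
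eigenvalues, and its Friedrichs extension $A_F$ has compact resolvent.
\end{enumerate}
Then $\dom A$, with the graph norm, is compactly embedded in $\gH$. For real $x$ the
injective operator $A-x$ therefore has closed range and a compact inverse. Extend this
inverse by zero on $\gN_x$, and let $Z_x$ be the adjoint of the extension. It is a
compact right inverse of $A^*-x$ with range orthogonal to $\gN_x$. We use
Lemma~\ref{lem:solve} with these $Z_x$.

Fix an orthonormal basis $(w_m)_{m\ge1}$ of $\gN_0$, and let $Q_n$ be the projection onto
the closed span of $\{w_m:m>n\}$. Then
\begin{equation}\label{Q}
(I-Q_0)u=Z_0A^*u,\quad u\in\dom A^*,\qquad
\lim_{n\to\infty}\bigl(\|Z_xQ_n\|+\|A_F^{-1/2}Q_n\|\bigr)=0 .
\end{equation}

\subsection{A cone generated by defect vectors}

Let $\cD$ be the real linear space of all bounded $D=D^*$ such that
\[
(DAf,g)=(Df,Ag),\qquad |(DAf,f)|\le C_D(Af,f),\qquad f,g\in\dom A .
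\]
These operators are analogues of Sarason's truncated Toeplitz operators \cite{Sa07}.
Define the bounded self-adjoint operator $D^\sharp$ by
$(D^\sharp A_F^{1/2}f,A_F^{1/2}f)=(DAf,f)$, $f\in\dom A$, and put
\[
\wh D=D\oplus D^\sharp\in\cB(\gH\oplus\gH),\qquad \|D\|_\cD=\|\wh D\| .
\]
Distances in $\cD$ refer to this norm. Note that $\wh I=I$. If $X$ is an intertwiner with
bounded support, then by \eqref{weak}
\begin{equation}\label{sharp}
XX^*\in\cD,\qquad (XX^*)^\sharp=A_F^{-1/2}XTX^*A_F^{-1/2}.
\end{equation}

\begin{definition}
For $F\subset[0,\infty)$ let $\cP_F$ be the convex cone of all $D\in\cD$ which are
strongly convergent sums
\begin{equation}\label{series}
D=\sum_jv_jv_j^*,\qquad v_j\in\gN_{t_j},\quad t_j\in F .
\end{equation}
The set $F$ is called \emph{ample} if there is $\varrho\in(0,1]$ such that $\cP_F$
contains every $D\in\cD$ with $\|D-I\|_\cD\le\varrho$.
\end{definition}

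For a sum \eqref{series} and $f\in\dom A$ one has
\begin{equation}\label{moments}
(DAf,f)=\sum_jt_j|(f,v_j)|^2,\qquad (DAf,Af)=\sum_jt_j^2|(f,v_j)|^2 .
\end{equation}
Hence every subsum $D'$ lies in $\cP_F$ and satisfies $0\le\wh{D'}\le\wh D$. If $D_N$ are
the partial sums, then $\wh D_N\to\wh D$ strongly.

\begin{lemma}\label{lem:half}
If $D\in\cD$ and $\|D-I\|_\cD\le\frac12$, then $D\in\cP_{[0,\infty)}$. Thus $[0,\infty)$
is ample.
\end{lemma}

\begin{proof}
With respect to the equivalent inner product $(D\,\cdot,\cdot)$ the operator $A$ is
symmetric and positive, and its form norm is equivalent to the original one. Its
Friedrichs extension in this inner product therefore has an orthonormal basis of
eigenvectors $u_j$, with eigenvalues $t_j>0$. Put $v_j=Du_j$. Then $(Af,v_j)=t_j(f,v_j)$
for $f\in\dom A$, and Parseval's identity gives $(Df,f)=\sum_j|(f,v_j)|^2$ for all $f$.
\end{proof}

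The next lemma removes from an element of the cone its part near a given
finite-dimensional subspace.

\begin{lemma}\label{lem:tail}
Let $\pi$ be a finite rank projection in $\gH\oplus\gH$, and let $\eta>0$. There is a
finite rank projection $\pi'\ge\pi$ such that for every $D\in\cP_F$ with $\|D\|_\cD\le2$
one can find $D'\in\cP_F$ with
\[
\|D'\|_\cD\le5,\qquad \|\wh{D'}\pi\|\le\eta,\qquad
\|\pi'^\perp(\wh D-\wh{D'})\pi'^\perp\|\le\eta .
\]
\end{lemma}

\begin{proof}
Split \eqref{series} as $D=D_{\le}+D_>$ according to $t_j\le L$ or $t_j>L$. The vectors
$u=f\oplus A_F^{1/2}g$ with $f,g\in\dom A$ are dense, and \eqref{moments} gives
\[
(\wh D_>u,u)\le2L^{-2}\|Af\|^2+2L^{-1}\|Ag\|^2 .
\]
Since $0\le\wh D_>\le2$, we can fix $L$, independently of $D$, so that
$\|\wh D_>\pi\|\le\eta/2$.

Write $D_\le=XX^*$, where $X$ maps the standard basis of an $\ell^2$-space to the vectors
$v_j$ with $t_j\le L$. It is an intertwiner for $T=\diag(t_j)$, and $\|X\|^2\le2$. Since
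$A^*Q_n=0$, the operator
\[
X_n=Q_nX+\cS(Q_nXT)
\]
is an intertwiner for the same $T$. Hence $D':=D_>+X_nX_n^*\in\cP_F$. By \eqref{Q},
\eqref{sharp} and Lemma~\ref{lem:solve},
\[
\wh{D'}=\wh D_>+(Q_nD_\le Q_n\oplus0)+o(1),\qquad n\to\infty,
\]
in norm and uniformly in $D$. Fix $n$ so large that the first two assertions hold and the
$o(1)$ term has norm at most $\eta/2$. Up to this term, $\wh D-\wh{D'}$ equals
\[
\bigl((I-Q_n)XX^*+Q_nXX^*(I-Q_n)\bigr)\oplus A_F^{-1/2}XTX^*A_F^{-1/2}.
\]
By \eqref{Q}, $(I-Q_n)X=(Q_0-Q_n)X+Z_0XT$. So the last display is a finite sum of
products, each of which begins or ends with a compact factor independent of $D$. The
other factors are bounded uniformly in $D$. This gives $\pi'$.
\end{proof}

We now show that two perturbations of $I$ which are far apart can be made
simultaneously. The averaging in the proof is of the kind used to construct quasicentral
approximate units \cite{Ar77}.

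\begin{lemma}\label{lem:glue}
Let $F$ be ample with constant $\varrho$, and let $K,K_m\in\cD$. Suppose that $\wh K$ is
compact, $I-K\in\cP_F$, $\|K_m\|_\cD\le\varrho$, and $\wh K_m\to0$ strongly. Then
$\dist(I-K-K_m,\cP_F)\to0$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and $N\ge1$. We construct finite rank projections
$0=\pi_1\le\dots\le\pi_{N+1}$ which do not depend on $m$. Given $\pi_i$, choose a finite
partial sum $H_i$ of a series \eqref{series} for $I-K$ such that
$\|(\wh H_i-I+\wh K)\pi_i\|\le\eta$. Lemma~\ref{lem:tail}, applied to $\pi_i$ and to the
operators $I-K_m\in\cP_F$, gives a projection $\pi_i'$ and operators $D'_{i,m}$. Choose
$\pi_{i+1}\ge\pi_i'$ with $\|\pi_{i+1}^\perp(\wh H_i+\wh K)\|\le\eta$.

Put
\[
\Xi_i=\wh H_i+\wh{D'_{i,m}}-(I-\wh K-\wh K_m).
\]
These operators are self-adjoint, and $\|\Xi_i\|\le C$ with $C$ depending only on $K$.
For large $m$ and all $i\le N$,
\[
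\|\Xi_i\pi_i\|\le3\eta,\qquad \|\pi_{i+1}^\perp\Xi_i\pi_{i+1}^\perp\|\le2\eta .
\]
With $p_i=\pi_{i+1}-\pi_i$ it follows that
$\|\Xi_i-\Xi_ip_i-p_i\Xi_i\pi_{i+1}^\perp\|\le8\eta$. The $p_i$ are mutually orthogonal,
so $\sum_i\Xi_ip_i$ and $\sum_ip_i\Xi_i\pi_{i+1}^\perp$ have norm at most $C\sqrt N$. Thus
the element $N^{-1}\sum_i(H_i+D'_{i,m})$ of $\cP_F$ has distance at most
$8\eta+2C/\sqrt N$ from $I-K-K_m$.
\end{proof}

\subsection{Unitary intertwiners}

\begin{theorem}\label{th:whole}
Let $A$ satisfy {\rm(H)}, and let $T$ be a self-adjoint operator whose essential spectrum
contains an ample set $F$. Then $T$ is unitarily equivalent to a self-adjoint extension
of $A$.
\end{theorem}

\begin{proof}
(i) Let $\cO$ be the set of compact intertwiners $X$ for $T$ with bounded support such
that $I-XX^*\in\cP_F$. It contains $0$ and consists of contractions. For a compact
intertwiner $X$ with bounded support, ampleness gives
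\begin{equation}\label{shrink}
\dist(I-XX^*,\cP_F)<\eps\quad\Longrightarrow\quad(1+\eps/\varrho)^{-1/2}X\in\cO .
\end{equation}
Indeed, the sum of $(\eps/\varrho)I$ and an element of $\cD$ of norm less than $\eps$
lies in $\cP_F$.

The closure $\overline\cO$ in the weak operator topology is a compact metrizable set of
intertwiners. The functions $X\mapsto\|Xr\|$ and $X\mapsto\|X^*f\|$ are lower
semicontinuous on it, so each of them is continuous at the points of a dense $G_\delta$
set. By Baire's theorem there is $X_*\in\overline\cO$ at which they are continuous for
countable dense sets of $r$ and $f$, and hence for all $r$ and $f$. We show that $X_*$ is
unitary, which proves the theorem.

Below, Lemma~\ref{lem:solve} is applied to the part of $T$ in an interval $[-L,L]$ which
carries all operators and vectors involved and does not depend on $m$. The solutions are
extended by zero.

(ii) We prove $X_*X_*^*=I$. Let $f\in\gH$, $\eta>0$ and $X\in\cO$. Expand $I-XX^*$ as in
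\eqref{series}, and choose $N$ with $\sum_{j>N}|(f,v_j)|^2<\eta$. Since $t_j\in\ess(T)$,
there is an orthonormal family $\{r_{j,m}:j\le N,\ m\ge1\}$ with
$r_{j,m}\in\ran E_T((t_j-\frac1m,t_j+\frac1m))$. Put
\[
V_m=\sum_{j\le N}v_jr_{j,m}^*,\qquad X_m=X+V_m+\cS(V_mT-A^*V_m).
\]
Then $X_m$ is a compact intertwiner with bounded support. Its last term tends to zero in
norm, and $X_m\to X$ weakly. Since $X$ is compact, $\|Xr_{j,m}\|\to0$. Using
\eqref{sharp} we obtain, in the norm of $\cD$,
\[
I-X_mX_m^*\longrightarrow\sum_{j>N}v_jv_j^*\in\cP_F .
\]
By \eqref{shrink} there are numbers $c_m\to1$ with $c_mX_m\in\cO$. So every weak
neighbourhood of $X$ contains an element $X'\in\cO$ with $\|X'^*f\|^2>\|f\|^2-\eta$. Such
elements are therefore dense in $\overline\cO$. Continuity at $X_*$ gives
$\|X_*^*f\|=\|f\|$.

(iii) We prove $\ker X_*=\{0\}$. Suppose that $X_*r=0$ with $\|r\|^2=\varrho$, and let
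$\eta>0$. Choose $s=E_T([-L,L])r$ with $\|s-r\|\le\eta$. By continuity at $X_*$ we can
choose $X\in\cO$, as close to $X_*$ as we please, with $\|Xr\|\le\eta$. Then
$\|Xs\|\le2\eta$. Put
\[
X_m=X+w_ms^*+\cS\bigl(w_m(Ts)^*\bigr),\qquad K_m=\|s\|^2w_mw_m^* .
\]
Again $X_m$ is a compact intertwiner with bounded support. Its last term tends to zero in
norm by \eqref{Q}. Hence $X_m\to X$ weakly and $\|A_F^{-1/2}(X_m-X)\|\to0$. Moreover
$K_m\in\cD$ and $K_m^\sharp=0$. By \eqref{sharp},
\[
\limsup_{m\to\infty}\|X_mX_m^*-XX^*-K_m\|_\cD\le2\|Xs\|\le4\eta .
\]
Lemma~\ref{lem:glue} with $K=XX^*$ and \eqref{shrink} show that
$X'=(1+5\eta/\varrho)^{-1/2}X_m$ lies in $\cO$ for large $m$. On the other hand,
\[
\liminf_{m\to\infty}\|X_mr\|\ge\|s\|^2-\eta\ge\varrho-\eta^2-\eta .
\]
Letting $\eta\to0$, we find elements $X'\in\cO$ which tend weakly to $X_*$ and satisfy
$\|X'r\|\ge\varrho/2$. This contradicts the continuity of $X\mapsto\|Xr\|$ at $X_*$.
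\end{proof}

\begin{corollary}\label{cor:half}
Let $A$ be semibounded from below, with infinite deficiency indices and without
eigenvalues. Let $A_F$ have compact resolvent and lowest eigenvalue $\lambda_1$. If
$\sigma(T)\supset[\mu,\infty)$ for some $\mu<\lambda_1$, then $T$ is unitarily equivalent
to a self-adjoint extension of $A$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:half} and Theorem~\ref{th:whole} to $A-\mu$ and $T-\mu$.
\end{proof}

\begin{remark}
The value $\mu=\lambda_1$ cannot be allowed. The form of an extension
$\wt A\ge\lambda_1$ extends the form of $A_F$, so it attains its lower bound. Hence
$\lambda_1$ is an eigenvalue of $\wt A$, and multiplication by $x$ in
$L^2(\lambda_1,\infty)$ is not realized.
\end{remark}

\section{Examples}

Throughout this section $d\ge2$.

\subsection{Schr\"odinger operators outside a ball}

Let $\Omega\subset\dR^d$ be the complement of a closed ball, and let $q$ be a bounded real
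potential, for instance a periodic one. Let $A$ be the closure of $-\Delta+q$ on
$C_c^\infty(\Omega)$, and let $A_0$ be the Dirichlet realization. The deficiency indices
of $A$ are infinite, as they are for $q=0$.

Let $z<\inf q-1$ and $u\in\gN_z$. If $\chi$ is a smooth real function which vanishes near
the ball and equals $1$ near infinity, integration by parts gives
$\|\chi u\|\le\|\nabla\chi\|_\infty\|u\|$. So the unit vectors of $\gN_z$ are uniformly
small in $L^2$ outside large balls. Since $(A_0-z)^{-1}$ is compact on functions
supported in a fixed ball, $(A_0-z)^{-1}\uph\gN_z$ is compact, and
Corollary~\ref{cor:comp} applies. Thus a single boundary condition on the sphere produces
independently prescribed spectral parts on finitely many intervals, each having compact
closure in a gap of $A_0$.

\subsection{The Laplacian on bounded open sets}

Let $\Omega\subset\dR^d$ be non-empty, open and bounded. No regularity of the boundary is
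assumed. Let $A$ be the closure of $-\Delta$ on $C_c^\infty(\Omega)$. Its self-adjoint
extensions are called \emph{realizations of the Laplacian on} $\Omega$.

Condition (H) holds. Indeed, $A_F$ is the Dirichlet Laplacian, and $\gN_0$ contains all
harmonic polynomials. An eigenfunction of $A$, extended by zero, would be an
eigenfunction of $H=-\Delta$ in $L^2(\dR^d)$, which is impossible.

To find ample sets we need a version of Lemma~\ref{lem:solve} that is uniform at high
energies. Below, $C$ denotes constants depending only on $d$, and $(e_j)$ is the standard
basis of $\ell^2$.

\begin{lemma}\label{lem:wave}
Let $\diam\Omega\le1$, let $\kappa=\diag(k_j)$ with $k_j\ge0$, and let
$R\in\cB(\ell^2,L^2(\Omega))$. There is an operator $V:\ell^2\to H^1(\Omega)$ with
\[
(-\Delta-k_j^2)Ve_j=Re_j\ \text{ in }\Omega,\qquad
\|V\|+\|V\kappa\|+\|\nabla V\|\le C\|R\| .
\]
\end{lemma}

\begin{proof}
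Put $s(t)=H^{-1/2}\sin(tH^{1/2})$. Let $\zeta(t)=\zeta_0(t/\tau)$, where $\tau\ge2$ and
$\zeta_0$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
We regard $L^2(\Omega)$ as a subspace of $L^2(\dR^d)$ and define, as strong integrals,
\begin{align*}
\mathcal G(R)&=1_\Omega\int_0^\infty\zeta(t)s(t)R\,e^{it\kappa}\,dt,\\
\mathcal E(R)&=1_\Omega\int_0^\infty\bigl(\zeta''(t)s(t)+2\zeta'(t)s'(t)\bigr)R\,e^{it\kappa}\,dt .
\end{align*}
We have $s(0)=0$, $s'(0)=I$ and $s''=-Hs$. Integrating by parts once and twice, we get on
each $e_j$
\[
\mathcal G(R)\kappa=i\,1_\Omega\int_0^\infty(\zeta s)'(t)R\,e^{it\kappa}\,dt,\qquad
-\Delta\mathcal G(R)-\mathcal G(R)\kappa^2=R+\mathcal E(R),
\]
the second identity in the sense of distributions on $\Omega$. Since $\|s(t)\|\le t$,
$\|s'(t)\|\le1$ and $\|\nabla s(t)\|\le1$, the operator $\mathcal G(R)$ satisfies the
required bounds with a constant depending on $\tau$.

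For $t>|x-y|$ the kernel of $s(t)$ is a constant multiple of $(t^2-|x-y|^2)^{(1-d)/2}$,
the constant being zero for odd $d$; see \cite[Section 6.2]{Ho90}. For $t\ge2$ it follows
that $\|1_\Omega s(t)1_\Omega\|\le Ct^{1-d}$ and $\|1_\Omega s'(t)1_\Omega\|\le Ct^{-d}$.
Hence $\|\mathcal E(R)\|\le C\tau^{-d}\|R\|$. Fix $\tau=\tau(d)$ so that
$\|\mathcal E\|\le\frac12$, and take $V=\mathcal G((I+\mathcal E)^{-1}R)$.
\end{proof}

\begin{proposition}\label{prop:ample}
There is $\theta=\theta(d)\in(0,1]$ with the following property. Let $\diam\Omega\le1$,
and let $F\subset[0,\infty)$ be such that every point of $[0,\infty)$ is within distance
$\theta$ of some $k\ge0$ with $k^2\in F$. Then $F$ is ample.
\end{proposition}

\begin{proof}
(i) Let $\|D-I\|_\cD\le\frac12$. By Lemma~\ref{lem:half}, $D=XX^*$ with $Xe_j\in\gN_{t_j}$
and $t_j\ge0$. Put $\omega=\diag(t_j^{1/2})$. Then $\|X\|^2\le\frac32$, and
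\eqref{moments} gives
\[
\|\omega X^*f\|^2=(DAf,f)\le\tfrac32\|\nabla f\|^2,\qquad f\in C_c^\infty(\Omega).
\]
Choose $k_j\ge0$ with $k_j^2\in F$ and $|k_j-t_j^{1/2}|\le\theta$. The operator
$R=X(\kappa^2-\omega^2)(I+\kappa)^{-1}$ has norm at most $C\theta$. Take $V$ from
Lemma~\ref{lem:wave} and put $X_1=X+V(I+\kappa)$. Then
\[
X_1e_j\in\gN_{k_j^2},\qquad \|X_1-X\|\le C\theta .
\]
For $f\in C_c^\infty(\Omega)$ the equation for $V$ gives
$\kappa^2V^*f=(\nabla V)^*\nabla f-R^*f$. Together with Poincar\'e's inequality this
yields
\[
\|\kappa X_1^*f-\omega X^*f\|\le\theta\|X^*f\|+\|\kappa V^*f\|+\|\kappa^2V^*f\|
\le C\theta\|\nabla f\| .
\]
Since $(X_1X_1^*Af,f)=\|\kappa X_1^*f\|^2$, we conclude that $X_1X_1^*\in\cP_F$ and
$\|X_1X_1^*-D\|_\cD\le C\theta$. Fix $\theta$ so that this bound is at most $\frac14$.

(ii) Let $\|D_0-I\|_\cD\le\frac14$. By (i) applied to $2D_0-I$ we can write
$D_0=\frac12B_1+\frac12D_1$ with $B_1\in\cP_F$ and $\|D_1-I\|_\cD\le\frac14$. Iteration
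gives the norm convergent series $D_0=\sum_{n\ge1}2^{-n}B_n$ with $B_n\in\cP_F$. Merging
the series \eqref{series} of its terms, we see that $D_0\in\cP_F$.
\end{proof}

For a closed set $\Sigma\subset\dR$ let $g(\Sigma)\in[0,\infty]$ be the supremum of the
lengths of the intervals in $[0,\infty)$ which contain no $k$ with $k^2\in\Sigma$. Thus
$g(\Sigma)=0$ means that $[0,\infty)\subset\Sigma$.

\begin{theorem}\label{th:lap}
There are constants $c_d,C_d>0$ such that the following holds for every non-empty bounded
open set $\Omega\subset\dR^d$ and every self-adjoint operator $T$.
\begin{enumerate}
\item[\rm(i)] If $g(\ess(T))\le c_d/\diam\Omega$, then $T$ is unitarily equivalent to a
realization of the Laplacian on $\Omega$.
\item[\rm(ii)] If $T$ is unitarily equivalent to such a realization and $\Omega$ contains
a ball of radius $\ell$, then $g(\sigma(T))\le C_d/\ell$.
\end{enumerate}
\end{theorem}

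\begin{proof}
(i) By scaling we may assume $\diam\Omega=1$. With $c_d=\theta/2$, the set
$\ess(T)\cap[0,\infty)$ is ample by Proposition~\ref{prop:ample}, and
Theorem~\ref{th:whole} applies.

(ii) By scaling and translation we may assume that $\Omega$ contains the unit ball. Fix a
normalized test function $\chi$ in this ball. Then
$\|(A-k^2)\chi e^{ikx_1}\|\le Ck$ for $k\ge1$, so $\sigma(T)$ contains a point $t$ with
$|t-k^2|\le Ck$. If also $k\ge C$, then $t\ge0$ and $|t^{1/2}-k|\le C$.
\end{proof}

\begin{corollary}\label{cor:lap}
Let $T$ be a self-adjoint operator.
\begin{enumerate}
\item[\rm(i)] $T$ is unitarily equivalent to a realization of the Laplacian on every
non-empty bounded open subset of $\dR^d$ if and only if $[0,\infty)\subset\sigma(T)$.
\item[\rm(ii)] Let $\sigma(T)=\ess(T)$. Then $T$ is unitarily equivalent to a realization
on some such set if and only if $g(\sigma(T))<\infty$.
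\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:lap}, using large balls for the necessity in (i) and small balls for
the sufficiency in (ii).
\end{proof}

\begin{remark}
(i) Every non-empty bounded open set thus carries realizations whose spectrum is
$[0,\infty)$, simple, and purely absolutely continuous. It also carries realizations with
purely singular continuous spectrum, and realizations unitarily equivalent to the
Laplacian on the whole space.

(ii) Theorem~\ref{th:lap}(i) puts no restriction on the negative or the discrete spectrum
of $T$, but it makes no use of them. It does not decide which operators with compact
resolvent are realizations of the Laplacian, and we leave this question open.
\end{remark}

\end{document}
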